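\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tf}{\tilde f}
\newcommand{\Bel}{\mathrm{Bel}}
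\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Deformations of entire maps of finite type]{Bounded holomorphic functions separate the deformations of an entire map of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental entire map with finitely many singular values. We prove that its moduli space, formed by the affine conjugacy classes of its quasiconformal deformations, is Carath\'eodory hyperbolic. This settles the analogue for entire maps of a conjecture of McMullen, with no exceptional case. More generally, the base of an $n$-dimensional stable family of such maps, with a bounded number of singular values, has a holomorphic map to the polydisc $\D^{2n+1}$ whose fibers are exactly the conjugacy classes. The separating functions are explicit series in the reciprocals of the multipliers.
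\end{abstract}

\maketitle

\section{Introduction}

\subsection{The moduli space of an entire map}
Let $f$ be a transcendental entire map and let $J(f)$ be its Julia set. The \emph{singular set} $S(f)$ is the smallest closed subset of $\C$ outside of which $f$ is a covering. We say that $f$ is of \emph{finite type} if $S(f)$ is finite. These maps form the Speiser class $\sS$, and we write $\sS_q$ for those with at most $q$ singular values. Eremenko and Lyubich \cite{EL} showed that they fall into finite-dimensional parameter spaces, in which the stable maps are open and dense. The Teichm\"uller theory of McMullen and Sullivan \cite{MS} was adapted to entire maps by Harada and Taniguchi \cite{HT}.

Let $\Bel(f)$ be the open unit ball in the Banach space of $f$-invariant Beltrami coefficients. For $\mu\in\Bel(f)$, let $\phi_\mu$ be the quasiconformal homeomorphism of $\C$ with coefficient $\mu$ that fixes $0$ and $1$. The entire map $f_\mu:=\phi_\mu\circ f\circ\phi_\mu^{-1}$ depends holomorphically on $\mu$. The \emph{moduli space} $\sM_f$ is the set of affine conjugacy classes of the maps $f_\mu$. It is the quotient of the Teichm\"uller space $\sT_f$ by the modular group, and a function on $\sM_f$ is holomorphic when its pullback to $\Bel(f)$ is. We call $\sM_f$ \emph{Carath\'eodory hyperbolic} if its points are separated by bounded holomorphic functions.

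Teichm\"uller theory supplies bounded holomorphic functions on $\sT_f$, but they need not be invariant under the modular group. For comparison, the Teichm\"uller space of a closed surface is a bounded domain, while every bounded holomorphic function on its moduli space is constant. McMullen \cite[p.~473]{Mc} conjectured in 1987 that the moduli space of a rational map is nevertheless Carath\'eodory hyperbolic, unless the map is a flexible Latt\`es map. This was proved by Ji and Xie \cite{JX2}. Their proof rests on the algebraicity of the space of rational maps. To our knowledge the transcendental case has remained open.

\begin{que}\label{que}
Is $\sM_f$ Carath\'eodory hyperbolic for every $f\in\sS$?
\end{que}

\subsection{Main results}
We answer this question through a theorem on arbitrary stable families. Complex spaces are assumed reduced and second countable. A holomorphic family $(f_t)_{t\in X}$ of entire maps is \emph{stable} if every $t_0\in X$ has a connected neighborhood over which there is a holomorphic motion $h_t:J(f_{t_0})\to J(f_t)$ by bijections, with $h_{t_0}=\id$ and $h_t\circ f_{t_0}=f_t\circ h_t$. Examples are the components of the stable locus in the parameter spaces of \cite{EL}, and in particular the hyperbolic components. See \cite{ABF} for other characterizations of stability.

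\begin{thm}\label{main}
Let $X$ be a connected complex space of dimension $n$, and let $(f_t)_{t\in X}$ be a stable family in $\sS_q$. There is a holomorphic map $\Phi:X\to\D^{2n+1}$ such that $\Phi(s)=\Phi(t)$ if and only if $f_s$ and $f_t$ are affinely conjugate.
\end{thm}

Nothing is assumed about the order of growth or about the singular orbits. The functions used to build $\Phi$ also answer Question \ref{que}.

\begin{cor}\label{cormoduli}
For every $f\in\sS$, the space $\sM_f$ is Carath\'eodory hyperbolic.
\end{cor}

McMullen's theorem on stable algebraic families of rational maps \cite[Theorem 2.2]{Mc} has the following counterpart.

\begin{cor}\label{corliouville}
Let $X$ be a connected complex space on which every bounded holomorphic function is constant. Then all members of a stable family in $\sS_q$ over $X$ are affinely conjugate.
\end{cor}

We now describe the separating functions. If $x$ is a periodic point of exact period $n$, we write $\la(x):=(f^n)'(x)$ for its multiplier. If $x$ is repelling we put $u(x):=1/\la(x)\in\D$. As in \cite{JX2}, bounded functions are obtained from these reciprocal multipliers. There they are assembled into finitely many symmetric polynomials, and the finite fibers of the resulting morphism are separated by Zariski's Main Theorem. Neither step is available for entire maps.

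The first difficulty is that there are infinitely many points of a given period, and monodromy can permute them with infinite orbits. We therefore need series, together with a bound that is uniform over a noncompact family. Put
\[
\omega(u):=u^4(1-u)^4 .
\]

\begin{thm}\label{bound}
There is an absolute constant $C$ such that, for all $q$ and all $f\in\sS_q$,
\[
\sum_{f(x)=x,\ |f'(x)|>1}\big|\omega(1/f'(x))\big|\le Cq^2 .
\]
\end{thm}

The second difficulty is that the multiplier spectrum does not separate the members of a stable family (Remark \ref{example}). We get finer invariants by summing over orbits of tuples of periodic points. A \emph{planar conjugacy} from $f$ to $\tf$ is a homeomorphism $h:J(f)\to J(\tf)$ such that
\begin{itemize}
\item $h\circ f=\tf\circ h$;
\item $h$ extends to an orientation-preserving homeomorphism of $\C$;
\item $h$ maps the repelling periodic points of $f$ onto those of $\tf$.
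\end{itemize}
Compositions and inverses of planar conjugacies are planar conjugacies.

Fix $f_0\in\sS_q$, and let $\sX$ be the set of $f\in\sS_q$ that admit a planar conjugacy from $f_0$. For a tuple $\bp=(p_1,\dots,p_m)$ of repelling periodic points of $f_0$, let $O_\bp(f)$ be the set of images of $\bp$ under all planar conjugacies from $f_0$ to $f$. For $\bk\in\Z_{\ge0}^m$ define
\begin{equation}\label{theta}
\Theta_{\bp,\bk}(f):=\sum_{\bx\in O_\bp(f)}\ \prod_{i=1}^m\omega(u(x_i))\,u(x_i)^{k_i}.
\end{equation}

\begin{thm}\label{separate}
Each $\Theta_{\bp,\bk}$ is bounded on $\sX$ and holomorphic along stable families. Two maps in $\sX$ are affinely conjugate if and only if all the functions $\Theta_{\bp,\bk}$ take the same values at them.
\end{thm}

Suppose that these values agree at $f$ and $\tf$. Then the multipliers on any finite set of repelling periodic points are preserved by some planar conjugacy, which depends on the set. Planar conjugacies respect the cyclic order at infinity of the escaping tails studied by Benini and Rempe \cite{BR}. This forces a sequence of such conjugacies to become stationary on every horseshoe near infinity. The limit preserves all multipliers there, and we show that it is affine.

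The last step is a form of marked multiplier rigidity, which goes back to Sullivan \cite{Su} for conformal repellers. We prove the version we need by expanding multipliers along homoclinic orbits, a method of Eremenko and van Strien \cite{EvS} and of Ji and Xie \cite{JX1}. Buff and Epstein \cite{BE} studied the passage from local to global conjugacies for rational maps. For other work on multipliers beyond rational maps, see \cite{BGHR} for entire maps and \cite{CD} for H\'enon maps.

Our argument uses the tracts of an entire map. It does not settle the corresponding question for meromorphic maps of finite type.

\subsection{Plan of the paper}
Section \ref{sec2} contains the proof of Theorem \ref{bound} and the basic properties of the series \eqref{theta}. Section \ref{sec3} describes how planar conjugacies act on external addresses. Theorem \ref{separate} is proved in Section \ref{sec4}, and Theorem \ref{main} and the corollaries in Section \ref{sec5}.

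\section{The reciprocal multiplier series}\label{sec2}

We write $B(x,r)$ for the open disc with center $x$ and radius $r$. Let $f\in\sS_q$. Then $f^n\in\sS_{nq}$, because $S(f^n)\subset\bigcup_{j<n}f^j(S(f))$. By \cite[Lemma 1 and Theorem 1]{EL},
\begin{equation}\label{expansion}
|zf'(z)/f(z)|\to\infty\quad\text{as}\quad f(z)\to\infty,
\end{equation}
and every point whose orbit tends to $\infty$ lies in $J(f)$. Applying \eqref{expansion} to $f^n$ at its fixed points gives:
\begin{itemize}
\item[(F)] for all $n$ and $R$, only finitely many periodic points of period $n$ have $|\la(x)|\le R$.
\end{itemize}
Theorem \ref{bound} follows from a uniform version of (F).

\begin{lem}\label{count}
There is an absolute constant $C_0$ with the following property. If $f\in\sS_q$, $R\ge1$ and $0<\ep\le1$, then $f$ has at most $C_0q^2R^3\ep^{-2}$ fixed points $x$ with $1\le|f'(x)|\le R$ and $|f'(x)-1|\ge\ep$.
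\end{lem}

\begin{proof}
At most $q$ of these points lie in $S:=S(f)$. Let $Y$ be the set of the others. For $x\in Y$ put $\la:=f'(x)$ and $r=r(x):=\dist(x,S)$, and choose $v=v(x)\in S$ with $|x-v|=r$.

\emph{Separation.} Let $g$ be the branch of $f^{-1}$ on $B(x,r)$ that fixes $x$. The function $\phi(\zeta):=\la\,(g(x+r\zeta)-x)/r$ is univalent on $\D$, with $\phi(0)=0$ and $\phi'(0)=1$. By Koebe's theorems, the image of $g$ contains $B(x,r/4R)$, and there is an absolute constant $c\ge4$ such that $|\phi(\zeta)-\zeta|\le c|\zeta|^2$ for $|\zeta|\le1/4$.

A fixed point $y=x+r\zeta\ne x$ of $f$ in $B(x,r/4R)$ is therefore fixed by $g$. So $\phi(\zeta)=\la\zeta$, which gives $\ep\le|\la-1|\le c|\zeta|$. Hence every fixed point $y\neq x$ satisfies $|y-x|\ge2\eta r$, where $\eta:=\ep/(2cR)$. It follows that the discs $B(x,\eta r(x))$, $x\in Y$, are pairwise disjoint.

Put $L:=16R$. Call $x\in Y$ \emph{thick} if the annulus
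\[
A:=\{w:\ e^{-L}r<|w-v|<e^Lr\}
\]
contains a point $v'\in S$, and \emph{thin} otherwise.

\emph{Thick points.} Fix $(v,v')$ and use the metric $|dz|/|z-v|$. For each thick point attached to this pair, the disc $B(x,\eta r)$ has area at least $\pi\eta^2/4$. It lies in the annulus $\{e^{-L-1}<|z-v|/|v'-v|<e^{L+1}\}$, whose area is $4\pi(L+1)$. So there are at most $16q^2(L+1)\eta^{-2}$ thick points.

\emph{Thin points.} Let $x$ be thin. Let $U\subset\hat U$ be the components of $f^{-1}(A)$ and of $f^{-1}(B(v,e^Lr))$ that contain $x$. Then $f:U\to A$ is a covering, and $\hat U\ne\C$ is simply connected by the maximum principle. Write $\rho$ for hyperbolic densities of curvature $-1$. Koebe's theorem and the Schwarz lemma give
\[
\frac1{2\,\dist(x,\partial\hat U)}\le\rho_{\hat U}(x)\le\rho_U(x)=|\la|\,\rho_A(x)=\frac{\pi|\la|}{2Lr}.
\]
Thus $\dist(x,\partial\hat U)\ge16r/\pi>5r$, and $|f-v|<e^Lr$ on $\overline{B(x,5r)}$.

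On this disc the function $\psi(z):=(f(z)-z)/(z-x)$ satisfies $|\psi|\le(e^L+6)/5\le e^L$, while $|\psi(x)|\ge\ep$. By Jensen's formula, $\psi$ has at most $2(L+\log(1/\ep))$ zeros in $\overline{B(x,2r)}$. Hence $f$ has at most $1+2(L+\log(1/\ep))$ fixed points in $\overline{B(v,r)}$. We apply this to a thin point that is farthest from $v$ among those attached to $v$; it exists by (F). It follows that there are at most $q(1+2L+2\log(1/\ep))$ thin points.

Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
For $j\ge1$, there are at most $C_0q^22^{3j+3}$ fixed points with $2^j\le|\la|<2^{j+1}$, and each contributes at most $2^{4-4j}$. Every remaining repelling fixed point has $|\la|<2$ and $2^{-j}\le|\la-1|<2^{2-j}$ for some $j\ge0$. For a given $j$ there are at most $8C_0q^24^j$ such points, and each contributes at most $2^{8-4j}$. Both series over $j$ converge.
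\end{proof}

\begin{lem}\label{motion}
In a stable family, the maps $h_t$ are planar conjugacies.
\end{lem}

\begin{proof}
Let $U$ be the connected neighborhood of $t_0$ over which the motion is defined, and put $h_t(\infty):=\infty$. Every $t\in U$ is joined to $t_0$ by a finite chain of holomorphic discs in $U$. By S{\l}odkowski's theorem \cite{Sl}, a holomorphic motion over a disc extends to a holomorphic motion of the sphere. So $h_t$ extends to an orientation-preserving homeomorphism of $\C$.

If $x\in J(f_{t_0})$ is periodic, then $t\mapsto1/\la(h_t(x))$ is holomorphic and has modulus at most $1$. By the maximum principle, $h_t(x)$ is repelling for all $t\in U$ or for none.
\end{proof}

\begin{pro}\label{series}
Let $f_0$ and $\sX$ be as in the introduction.
\begin{enumerate}
\item[(i)] The series \eqref{theta} converges absolutely. Its sum is bounded on $\sX$ and invariant under affine conjugacy.
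\item[(ii)] If $(f_t)_{t\in X}$ is a stable family in $\sX$, then $t\mapsto\Theta_{\bp,\bk}(f_t)$ is holomorphic.
\item[(iii)] Suppose that all the $\Theta_{\bp,\bk}$ agree at $f,\tf\in\sX$. Then for every finite set $E$ of repelling periodic points of $f$, there is a planar conjugacy from $f$ to $\tf$ that preserves the multipliers of the points of $E$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Let $n_i$ be the period of $p_i$. By Theorem \ref{bound}, applied to the iterates $f^{n_i}$, the sum of the absolute values of the terms is at most $\prod_iCn_i^2q^2$. An affine conjugacy is a planar conjugacy that preserves multipliers, which gives the invariance.

(ii) By Lemma \ref{motion}, $O_\bp(f_t)=h_t(O_\bp(f_{t_0}))$ near $t_0$. So the series is locally a pointwise limit of uniformly bounded holomorphic functions, and Montel's theorem applies.

(iii) Choose a planar conjugacy $h_0$ from $f_0$ to $f$, and let $\bp$ enumerate $h_0^{-1}(E)$. Let $Q$ consist of $0$ and of the numbers $u(x)$, where $x$ is a repelling periodic point of $f$ or $\tf$ whose period is one of the $n_i$. By (F), $Q$ is compact and $0$ is its only possible accumulation point. Consider the finite complex measure
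\[
\nu_f:=\sum_{\bx\in O_\bp(f)}\Big(\prod_i\omega(u(x_i))\Big)\,\delta_{(u(x_1),\dots,u(x_m))}
\]
on $Q^m$, and the measure $\nu_{\tf}$ defined in the same way. By hypothesis they give the same integral to every polynomial.

By Runge's theorem, the indicator function of a nonzero point of $Q$ is a uniform limit on $Q$ of polynomials. Taking products, we see that $\nu_f$ and $\nu_{\tf}$ give the same mass to every point of $(Q\setminus\{0\})^m$. Since $\omega$ has no zero on $\D\setminus\{0\}$, each tuple of multipliers occurs equally often in $O_\bp(f)$ and in $O_\bp(\tf)$. So there is a planar conjugacy $h_1$ from $f_0$ to $\tf$ with $\la(h_1(p_i))=\la(h_0(p_i))$ for all $i$. The map $h_1\circ h_0^{-1}$ is the required conjugacy.
\end{proof}

\section{External addresses and planar conjugacies}\label{sec3}

We recall the setting of \cite[Section 2]{BR}. Let $f\in\sS$. Using \eqref{expansion}, fix a disc $D\supset S(f)$ centered at $0$ such that
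\begin{equation}\label{normal}
|zf'(z)/f(z)|\ge2\quad\text{whenever}\quad f(z)\notin D.
\end{equation}
The components of $f^{-1}(\C\setminus\overline D)$ are the \emph{tracts}. Fix a locally polygonal arc $\delta$ from $\partial D$ to $\infty$ that otherwise avoids $\overline D$ and that avoids the closures of the tracts. Put $W:=\C\setminus(\overline D\cup\delta)$.

The components of $f^{-1}(W)$ are the \emph{fundamental domains}. Each fundamental domain $F$ is the image of a univalent branch $g_F:W\to F$ of $f^{-1}$. A compact set meets only finitely many of them \cite[Lemma 2.1]{BR}. They are linearly ordered by their position at infinity, counterclockwise from $\delta$. Each $F$ has two \emph{neighbors} $F^-<F<F^+$ in its tract, and these three domains are consecutive in this order.

We call $F$ \emph{outer} if $\overline F\subset W$, and \emph{good} if $F^-$, $F$ and $F^+$ are all outer. All but finitely many fundamental domains are good.

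An \emph{address} is a sequence $\us=s_0s_1\dots$ of fundamental domains. The shift is denoted by $\sigma$, and the constant address $FFF\dots$ by $F^\infty$. Addresses are ordered lexicographically, and this linear order induces a cyclic order.

Let $\sA$ be a finite set of outer domains. By \eqref{normal}, each $g_F$ with $F\in\sA$ maps $W$ into itself and at least halves the length of curves for the metric $|dz|/|z|$. So for every address $\us$ with entries in $\sA$, the limit
\[
z_{\us}:=\lim_{n\to\infty}g_{s_0}\circ\dots\circ g_{s_n}(z)\ \in s_0
\]
exists and is independent of $z\in W$. The map $\us\mapsto z_{\us}$ is a homeomorphism onto a compact set $\La_\sA$, and it conjugates $\sigma$ to $f$. The periodic points of $\La_\sA$ are repelling and dense in $\La_\sA$, so $\La_\sA\subset J(f)$.

A \emph{tail} with address $\us$ is a closed, connected, unbounded set $K\subset\C$ on which $f^n\to\infty$ uniformly, and such that $f^n(K)\subset s_n\setminus\overline D$ for all $n\ge0$. Tails lie in $J(f)\cap W$. If $K$ is a tail with address $\us$, then $f(K)$ is a tail with address $\sigma\us$. For outer $F$, the set $g_F(K)$ is a tail with address $F\us$. We use the following known facts.

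\begin{pro}[{\cite[Theorem 2.5 and Section 12]{BR}}]\label{tails}
Let $f\in\sS$.
\begin{enumerate}
\item[(i)] Every periodic address is the address of a tail.
\item[(ii)] Of two tails with the same address, one contains the other.
\item[(iii)] Tails with distinct addresses are disjoint, and their cyclic order at infinity is the cyclic order of their addresses. Cyclic order at infinity is preserved by orientation-preserving homeomorphisms of $\C$.
\end{enumerate}
\end{pro}

In (iii), cyclic order at infinity is the one defined in \cite[Section 12]{BR} for disjoint closed, connected, unbounded sets that do not separate the plane. A tail does not separate the plane, since it would then enclose an open set of escaping points. The two orders agree because each $f:F\to W$ preserves order, so two tails can be compared by iterating until they lie in different fundamental domains. See also \cite[Section 2]{PS}.

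Let now $\tf\in\sS$ be a second map. The objects attached to it carry a tilde.

\begin{lem}\label{induced}
A planar conjugacy $h$ from $f$ to $\tf$ induces a bijection $h_*$ from the periodic addresses of $f$ to those of $\tf$. It commutes with $\sigma$, preserves the cyclic order and is compatible with composition. If all entries of $\us$ and of $h_*\us$ are outer, then $h(z_{\us})=\tilde z_{h_*\us}$.
\end{lem}

\begin{proof}
Call a tail $K$ of $f$ \emph{far} if $h(f^n(K))$ avoids the closure of $\tilde D$ for all $n\ge0$. If $K$ has an address of period $N$, then $f^{jN}(K)$ has the same address and is far for large $j$.

Let $K$ be far. Each set $\tf^n(h(K))$ lies in a tract and outside the closure of $\tilde D$, hence in $\tilde W$. So each of these connected sets lies in $\tf^{-1}(\tilde W)$, and thus in a single fundamental domain. Therefore $h(K)$ is a tail of $\tf$. By Proposition \ref{tails}(ii), its address depends only on the address $\us$ of $K$, and we call it $h_*\us$.

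Since $f(K)$ is also far, $h_*$ commutes with $\sigma$. Using tails that are far enough, we see that $h\mapsto h_*$ is compatible with composition. In particular $h_*$ is bijective. It preserves the cyclic order by Proposition \ref{tails}(iii).

Suppose that $\us$ and $\ut:=h_*\us$ have outer entries and period $N$. Let $K$ be any tail with address $\sigma\us$ such that $h(K)\subset\tilde W$, and put $K':=g_{s_0}(K)$. The connected set $h(K')$ lies in $\tf^{-1}(\tilde W)$. It meets $t_0$, because $K'$ meets a far tail with address $\us$ by Proposition \ref{tails}(ii). Hence $h(K')\subset t_0\subset\tilde W$, and $h\circ g_{s_0}=\tilde g_{t_0}\circ h$ on $K$.

We repeat this step backwards along the cycle of $\us$, starting from a far tail with address $\us$. For a point $z$ of that tail and all $j\geq 1$ we obtain
\[
h\big((g_{s_0}\circ\dots\circ g_{s_{N-1}})^j(z)\big)=(\tilde g_{t_0}\circ\dots\circ\tilde g_{t_{N-1}})^j(h(z)).
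\]
Letting $j\to\infty$ gives $h(z_{\us})=\tilde z_{\ut}$.
\end{proof}

\begin{lem}\label{identity}
Let $\sA$ be a finite set of outer domains, and let $h$ be a planar conjugacy from $f$ to itself. Suppose that $h_*$ fixes $(F^-)^\infty$ and $(F^+)^\infty$ for every $F\in\sA$. Then $h$ is the identity on $\La_\sA$.
\end{lem}

\begin{proof}
For $F\in\sA$, let $I_F$ be the set of periodic addresses $\us$ with $(F^-)^\infty<\us<(F^+)^\infty$. It contains every periodic address that begins with $F$, and its elements begin with $F^-$, $F$ or $F^+$. The map $h_*$ fixes the two endpoints and preserves the cyclic order. So it restricts to a strictly increasing self-map of $I_F$.

Fix $N\geq 1$. Let $\Sigma$ be the set of addresses with $\sigma^N\us=\us$ all of whose shifts lie in $\bigcup_{F\in\sA}I_F$. This set is finite and invariant under $h_*$. A strictly increasing self-map of the finite set $\Sigma\cap I_F$ is the identity, so $h_*$ fixes $\Sigma$ pointwise. As $N$ is arbitrary, $h_*$ fixes every periodic address with entries in $\sA$. By Lemma \ref{induced}, $h$ fixes the periodic points of $\La_\sA$, which are dense.
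\end{proof}

\begin{pro}\label{stationary}
Suppose that all the $\Theta_{\bp,\bk}$ agree at $f,\tf\in\sX$. Then there is a sequence $(h_m)$ of planar conjugacies from $f$ to $\tf$ with the following properties.
\begin{enumerate}
\item[(i)] For every finite set $\sA$ of good domains of $f$, the restriction $h_m|_{\La_\sA}$ is independent of $m$ for large $m$. This restriction preserves the multipliers of all periodic points of $\La_\sA$.
\item[(ii)] The same holds for $h_m^{-1}$ and the good domains of $\tf$.
\item[(iii)] There are two-element sets $\sA$ and $\sB$ of good domains of $f$ and $\tf$ such that $h_m(\La_\sA)\subset\tilde\La_\sB$ for large $m$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $E_m$ be the set of repelling periodic points of $f$ with period at most $m$ and $|\la|\le m$. It is finite by (F). By Proposition \ref{series}(iii), there is a planar conjugacy $h_m$ that preserves multipliers on $E_m$. It maps $E_m$ injectively into $\tilde E_m$. Exchanging $f$ and $\tf$ shows that these two sets have the same cardinality. So $h_m^{-1}$ preserves multipliers on $\tilde E_m$.

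Let $F$ be an outer domain, and write $(h_m)_*F^\infty=G_m^\infty$. If $G_m$ is outer and $m$ is large, Lemma \ref{induced} shows that the fixed point $\tilde z_{G_m^\infty}$ has the same multiplier as $z_{F^\infty}$. By (F), and because only finitely many domains are not outer, the sequence $(G_m)$ takes finitely many values.

There are countably many fundamental domains. After a diagonal extraction we may therefore assume that, for every outer $F$, the sequence $(G_m)$ is eventually equal to some domain $G(F)$. We may assume the same for the inverses $h_m^{-1}$. For large $m$ and $m'$, Lemma \ref{identity} applies to $h_m^{-1}\circ h_{m'}$. This proves (i), since every periodic point of $\La_\sA$ lies in $E_m$ for large $m$. The proof of (ii) is the same.

The map $F\mapsto G(F)$ is injective. So we can choose $F$ such that $F$, $F^+$, $G:=G(F)$ and $G':=G(F^+)$ are all good. For large $m$, the map $(h_m)_*$ is a bijection between constant addresses that preserves cyclic order and sends $F^\infty$, $(F^+)^\infty$ to $G^\infty$, $(G')^\infty$. Hence $G'=G^+$.

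A periodic address has all its entries in $\sA:=\{F,F^+\}$ if and only if all its shifts lie in the closed interval from $F^\infty$ to $(F^+)^\infty$. The same holds for $\sB:=\{G,G^+\}$. So $(h_m)_*$ sends periodic addresses with entries in $\sA$ to addresses with entries in $\sB$. Lemma \ref{induced} and the density of periodic points give (iii).
\end{proof}

\section{Proof of Theorem \ref{separate}}\label{sec4}

Let $\La$ be the union of the sets $\La_\sA$, where $\sA$ ranges over the finite sets of good domains of $f$. We first show that a conjugacy preserving multipliers on $\La$ is holomorphic.

\begin{pro}\label{local}
Let $f,\tf\in\sS$. Let $h:\La\to J(\tf)$ be a map that preserves the multipliers of periodic points and agrees on each $\La_\sA$ with some planar conjugacy. Then $h$ extends to a holomorphic map $H:W\to\C$, and $\tf\circ H\circ g_F=H$ on $W$ for every good $F$.
\end{pro}

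\begin{proof}
The map $\tf$ has no critical point on $h(\La)$. Indeed $f$ is injective near each $z\in\La$, so $\tf|_{J(\tf)}$ is injective near $h(z)$. This cannot happen at a critical point, because $J(\tf)$ is perfect and completely invariant.

Fix a good domain and denote it by the letter $0$. All sets $\sA$ below contain $0$ and the other letters under consideration. Let $p$ be the fixed point of $g_0$, and let $\la:=f'(p)$. Then $\tilde p:=h(p)$ is a fixed point of $\tf$ with multiplier $\la$. Let $P$ and $\tilde P$ be the entire Poincar\'e functions at these points, so that
\[
P(0)=p,\qquad P'(0)=1,\qquad P(\la\zeta)=f(P(\zeta)),
\]
and likewise for $\tilde P$. Using the local inverses at $p$ and $\tilde p$, define
\[
\kappa(z):=\la^LP^{-1}(g_0^L(z))\quad(z\in W),\qquad
\tilde\kappa(z):=\la^L\tilde P^{-1}(h(g_0^L(z)))\quad(z\in\La),
\]
where $L$ is large. These expressions do not depend on $L$. The function $\kappa$ is univalent, and $\tilde\kappa$ is continuous on each $\La_\sA$. We have
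\[
P\circ\kappa=\id,\qquad\tilde P\circ\tilde\kappa=h,\qquad\kappa\circ g_0=\kappa/\la,\qquad\tilde\kappa\circ g_0=\tilde\kappa/\la .
\]
Both $\kappa$ and $\tilde\kappa$ vanish only at $p$. Since $\tilde P(\zeta)=\tf^L(\tilde P(\zeta/\la^L))$ and $\tf$ has no critical point on $h(\La)$, the derivative $\tilde P'$ does not vanish on $\tilde\kappa(\La)$. We will show that $\tilde\kappa/\kappa$ is constant on $\La\setminus\{p\}$.

For a word $w=F_1\dots F_n$ in good domains, put $g_w:=g_{F_1}\circ\dots\circ g_{F_n}$. Let $\gamma_w:=\kappa\circ g_w\circ P$, viewed as a germ at $0$. The function $\tf^n\circ\tilde P$ sends $\tilde\kappa(g_w(p))$ to $\tilde p$ and has nonzero derivative there. So there is a unique holomorphic germ $\tilde\gamma_w$ at $0$ with
\[
\tilde\gamma_w(0)=\tilde\kappa(g_w(p)),\qquad\tf^n\circ\tilde P\circ\tilde\gamma_w=\tilde P .
\]
Both germs are univalent. By continuity, for $z\in\La_\sA$ close to $p$,
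\begin{equation}\label{germs}
\kappa(g_w(z))=\gamma_w(\kappa(z)),\qquad\tilde\kappa(g_w(z))=\tilde\gamma_w(\tilde\kappa(z)).
\end{equation}

\emph{Step 1: $\gamma_w'(0)=\tilde\gamma_w'(0)$ for every word $w$.}
Let $x_L\in\La$ be the fixed point of $g_w\circ g_0^L$. It tends to $g_w(p)$ as $L\to\infty$. By \eqref{germs}, for large $L$ the point $\tilde\kappa(x_L)$ is fixed by $\zeta\mapsto\tilde\gamma_w(\zeta/\la^L)$. Differentiating the identity $\tf^{n+L}(\tilde P(\tilde\gamma_w(\zeta/\la^L)))=\tilde P(\zeta)$ at this point gives
\[
\la^L/(\tf^{n+L})'(h(x_L))=\tilde\gamma_w'(\tilde\kappa(x_L)/\la^L).
\]
In the same way $\la^L/(f^{n+L})'(x_L)=\gamma_w'(\kappa(x_L)/\la^L)$. The left-hand sides are equal by hypothesis. Now let $L\to\infty$.

\emph{Step 2: some $\gamma_F$ is not affine.}
By (F), there is a good $F$ such that $|\la(z_{F^\infty})|\ne|\la|$. Suppose that $\gamma_F(\zeta)=\alpha\zeta+\beta$. Then $\kappa\circ g_F=\alpha\kappa+\beta$ on $W$, so $\la(z_{F^\infty})=1/\alpha$. On the other hand, $f\circ P\circ\gamma_F=P$ gives $P(\la\alpha\zeta+\la\beta)=P(\zeta)$ on $\C$. As $P$ is not constant, this forces $|\la\alpha|=1$. This contradicts the choice of $F$.

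\emph{Step 3: the ratio $c(z):=\tilde\kappa(z)/\kappa(z)$ takes finitely many values on the set $\La^0$ of points $g_v(p)\ne p$.}
Let $z=g_v(p)\in\La^0$, and let $F$ be as in Step 2. For large $L$, formula \eqref{germs} and the identity theorem give
\[
\gamma_{F0^Lv}(\zeta)=\gamma_F(\gamma_v(\zeta)/\la^L),\qquad\tilde\gamma_{F0^Lv}(\zeta)=\tilde\gamma_F(\tilde\gamma_v(\zeta)/\la^L).
\]
Differentiate at $0$ and apply Step 1 to the words $F0^Lv$ and $v$. We get
\[
\gamma_F'(\kappa(z)/\la^L)=\tilde\gamma_F'(\tilde\kappa(z)/\la^L)
\]
for all large $L$. Hence $\gamma_F'(\zeta)=\tilde\gamma_F'(c(z)\zeta)$ as germs. By Step 2, the germ $\gamma_F'$ has a nonzero Taylor coefficient of some order $j\ge1$. Comparing the coefficients of order $j$ shows that $c(z)^j$ does not depend on $z$.

\emph{Step 4: $c$ is constant on $\La^0$.}
Let $z$ and $z'=g_w(p)$ be points of $\La^0$. The points $g_w(g_0^L(z))\in\La^0$ tend to $z'$ inside some $\La_\sA$. By continuity and Step 3, $c$ takes the value $c(z')$ at them for large $L$. By \eqref{germs}, this says that
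\[
\tilde\gamma_w(c(z)\zeta)=c(z')\,\gamma_w(\zeta)
\]
at the points $\zeta=\kappa(z)/\la^L$, and hence identically. Differentiating at $0$ and using Step 1 gives $c(z)=c(z')$.

The set $\La^0\cap\La_\sA$ is dense in $\La_\sA$ when $\sA$ has at least two elements. So $\tilde\kappa=c\kappa$ on $\La$ for a constant $c\neq 0$. The holomorphic function $H(z):=\tilde P(c\kappa(z))$ on $W$ therefore extends $h$. For good $F$, the identity $\tf\circ H\circ g_F=H$ holds on $\La$. It holds on $W$ because $\La$ contains Cantor sets.
\end{proof}

\begin{lem}\label{global}
The map $H$ of Proposition \ref{local} extends holomorphically to $\C\setminus S(f)$, and $H\circ f=\tf\circ H$ wherever both sides are defined.
\end{lem}

\begin{proof}
We first extend $H$ across $\delta$. Let $B\subset\C\setminus\overline D$ be a small disc centered on $\delta$, such that $B\setminus\delta$ has two components. Each fundamental domain meets at most two of the infinitely many components of $f^{-1}(B)$. So some branch $g$ of $f^{-1}$ on $B$ has an image that meets no fundamental domains other than good ones. This image lies in the union of their closures, hence in $W$. The function $\tf\circ H\circ g$ is holomorphic on $B$ and equals $H$ on $B\setminus\delta$. Thus $H$ extends to $\C\setminus\overline D$.

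Now fix a disc $B$ with closure in $W$. Consider the simply connected domains $V\supset B$ that are relatively compact in some simply connected domain $V'\subset\C\setminus S(f)$. They cover $\C\setminus S(f)$.

There are infinitely many branches $g$ of $f^{-1}$ on such a domain $V$. Only finitely many of the sets $g(V)$ meet $\overline D$, because the compact set $\overline D\cap f^{-1}(\overline V)$ meets only finitely many components of $f^{-1}(V')$. Also, only finitely many of the sets $g(B)$ lie in a fundamental domain that is not good. For each of the remaining branches, $\tf\circ H\circ g$ is holomorphic on $V$ and equals $H$ on $B$. So these branches all give the same function $H_V$.

At a point of $V_1\cap V_2$, all but finitely many local branches of $f^{-1}$ can be used for both domains. Hence $H_{V_1}=H_{V_2}$ near that point, and the functions $H_V$ glue to the required extension. The relation $H\circ f=\tf\circ H$ holds on a good domain. It therefore holds on the connected set $\C\setminus(S(f)\cup f^{-1}(S(f)))$.
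\end{proof}

\begin{proof}[Proof of Theorem \ref{separate}]
By Proposition \ref{series}(i) and (ii), it remains to show that $f$ and $\tf$ are affinely conjugate when all the $\Theta_{\bp,\bk}$ agree at them. Let $(h_m)$ be the sequence given by Proposition \ref{stationary}. Its limit on $\La$ satisfies the hypotheses of Proposition \ref{local}, and so does the limit of $(h_m^{-1})$ on $\tilde\La$. By Lemma \ref{global}, these limits extend to nonconstant holomorphic maps
\[
H:\C\setminus S(f)\to\C,\qquad\tilde H:\C\setminus S(\tf)\to\C,
\]
and $H\circ f=\tf\circ H$.

By Proposition \ref{stationary}(iii), $\tilde H\circ H=\id$ on a Cantor set $\La_\sA$. The domain of $\tilde H\circ H$ is the complement of a closed countable set, so it is connected, and $\tilde H\circ H=\id$ throughout it. Thus $H$ takes each value outside the finite set $S(\tf)$ at most once. Being an open map, $H$ is injective. An injective holomorphic function on the complement of a finite set is a M\"obius transformation.

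Finally, $\tf=H\circ f\circ H^{-1}$ has an essential singularity at $H(\infty)$. So $H(\infty)=\infty$, and $H$ is an affine conjugacy.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollaries \ref{cormoduli} and \ref{corliouville}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
Take any member of the family as $f_0$. By Lemma \ref{motion} and the connectedness of $X$, every $f_t$ belongs to $\sX$. Let $\mathcal H$ be the Banach space of bounded holomorphic functions on $X$ that take equal values at parameters of affinely conjugate maps. It contains the functions $t\mapsto\Theta_{\bp,\bk}(f_t)$.

Let $\Omega\subset X\times X$ be the set of pairs $(s,t)$ such that $f_s$ and $f_t$ are not affinely conjugate. By Theorem \ref{separate}, each such pair is separated by an element of $\mathcal H$. In particular $\Omega$ is open.

We choose $\varphi_1,\dots,\varphi_{2n+1}\in\mathcal H$ inductively, so that the analytic subset
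\[
Z_j:=\{(s,t)\in\Omega:\ \varphi_i(s)=\varphi_i(t)\text{ for all }i\le j\}
\]
of $\Omega$ has dimension at most $2n-j$. This holds for $Z_0=\Omega$. Given $Z_j$, pick a point $(s,t)$ in each of its countably many irreducible components. For each of these points, the condition $\varphi(s)=\varphi(t)$ defines a proper closed subspace of $\mathcal H$. By Baire's theorem, some $\varphi_{j+1}$ lies in none of these subspaces. Then $Z_{j+1}$ contains no irreducible component of $Z_j$, so it has dimension at most $2n-j-1$.

The set $Z_{2n+1}$ is empty. After rescaling, $\Phi:=(\varphi_1,\dots,\varphi_{2n+1})$ takes values in $\D^{2n+1}$ and has the required fibers.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormoduli}]
Take $f_0=f$ and $q=\#S(f)$. Each $\phi_\mu$ restricts to a planar conjugacy, so $f_\mu\in\sX$ for all $\mu\in\Bel(f)$. On the intersection of $\Bel(f)$ with any complex line, the maps $f_\mu$ form a stable family, with the motion given by the $\phi_\mu$. By Theorem \ref{separate}, the functions $\mu\mapsto\Theta_{\bp,\bk}(f_\mu)$ are bounded and holomorphic on complex lines. Hence they are holomorphic on $\Bel(f)$. By the same theorem, they descend to $\sM_f$ and separate its points.
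\end{proof}

\begin{proof}[Proof of Corollary \ref{corliouville}]
The functions $t\mapsto\Theta_{\bp,\bk}(f_t)$ are bounded and holomorphic on $X$, hence constant. Theorem \ref{separate} gives the conclusion.
\end{proof}

\begin{rem}\label{example}
The sets $O_\bp(f)$ in \eqref{theta} cannot be replaced by the sets of all tuples with given periods. Put $e_a(z):=ae^z$ and $f_{a,b}:=e_a\circ e_b$, where $0<|a|,|b|<1/e$. The map $f_{a,b}$ sends $\overline\D$ into $\D$, and $\D$ contains its singular values $0$ and $a$. So these maps are hyperbolic and form a stable family over a connected base.

The map $e_b$ is a bijection from the periodic points of $f_{a,b}$ to those of $f_{b,a}$, and it preserves periods and multipliers. However, an affine conjugacy from $f_{a,b}$ to $f_{b,a}$ must fix the omitted value $0$, so it has the form $z\mapsto cz$. Taking logarithmic derivatives gives $ae^z=(b/c)e^{z/c}$, and hence $a=b$. Thus for $a\ne b$ the two maps have the same multiplier spectrum and lie in the same stable family, but they are not affinely conjugate.
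\end{rem}

\end{document}
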